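\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\renewcommand{\L}{\mathrm{L}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
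\newcommand{\Erad}{E_{\mathrm{rad}}}
\newcommand{\eps}{\varepsilon}

\title[The optimal integrability exponent]{The optimal integrability exponent for parabolic equations with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal integrability of weak solutions to linear, uniformly parabolic equations in $n\geq 1$ space dimensions whose coefficient takes values in a sector $|\arg a|\leq\omega$. All such solutions are locally $p$-integrable if and only if $p\leq\frac{n+2}{n}\cdot\frac{2}{1-\cos\omega}$. In particular, unbounded solutions exist for every positive angle, even when $n=1$. The endpoint is a consequence of a self-improvement theorem that holds for all weakly $q$-elliptic matrices. We also show that for coefficients with ellipticity ratio $K$ the gain over the energy exponent has exact order $1/K$ as $K \to \infty$, and that the best exponent valid in all dimensions is $2K/(K-1)$.
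\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Nash's theorem~\cite{Nash} on the continuity of solutions to parabolic equations in divergence form does not extend from real to complex coefficients. Unbounded solutions were found by Frehse and Meinel~\cite{FM} in space dimensions $n\geq3$, by Mooney~\cite{Mooney} for $n\geq2$, and recently by Auscher, Egert and Kosmala~\cite{AEK} for $n=1$. The last two papers show that no integrability exponent above the energy exponent $2(n+2)/n$ is valid for all complex coefficients at once. They do not say how far from real a coefficient has to be in order to create a singularity of a given strength. We answer this question exactly, in every dimension and including the endpoint.

We consider the equations
\begin{align}
\label{eq: PDE}
 \partial_t u-\Div\bigl(A(t,x)\nabla u\bigr)=0,
\end{align}
where $A$ is a measurable function with values in $\C^{n\times n}$ that is \emph{elliptic}: there are $0<\lambda\leq\Lambda$ such that almost everywhere
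\begin{align}
\label{eq: elliptic}
 \Re(A\xi\cdot\bar\xi)\geq\lambda|\xi|^2,\qquad |A\xi|\leq\Lambda|\xi|,\qquad \xi\in\C^n.
\end{align}
The dot always denotes the bilinear product $\xi\cdot\zeta=\sum_j\xi_j\zeta_j$. A scalar coefficient $a$ is identified with $A=aI$. Let
\begin{align*}
 Q_r(t_0,x_0)\coloneqq(t_0-r^2,t_0)\times B_r(x_0),\qquad Q_r\coloneqq Q_r(0,0).
\end{align*}
A solution in such a cylinder is a distributional solution for which $u$ and $\nabla u$ are square integrable on the cylinder. On $\R^{1+n}$ and on $\R^{1+n}_-\coloneqq(-\infty,0)\times\R^n$ we ask for this in each cylinder that the set contains. Our first main result identifies the optimal exponent in terms of the argument of the coefficient.

\begin{thm}
\label{thm: angle}
Let $n\geq1$ and $\omega\in(0,\pi/2)$, and set
\begin{align*}
 p_\omega\coloneqq\frac{n+2}{n}\cdot\frac{2}{1-\cos\omega}.
\end{align*}
\begin{enumerate}[(i)]
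\item\label{item: positive} If $a$ is a scalar elliptic coefficient with $|\arg a|\leq\omega$, then every solution to \eqref{eq: PDE} in $Q_1$ belongs to $\L^{p_\omega}(Q_{1/2})$.
\item\label{item: negative} For every $p\in(p_\omega,\infty)$ there are a bounded measurable $a:\R^{1+n}\to\C$ with
\begin{align*}
 \Re a\geq1,\qquad|\Im a|\leq\tan\omega,
\end{align*}
so that $|\arg a|\leq\omega$, and a solution $u$ to \eqref{eq: PDE} in $\R^{1+n}$ with $\|u\|_{\L^p(Q_r)}=\infty$ for all $r>0$.
\end{enumerate}
\end{thm}

For $n=1$ the threshold is $6/(1-\cos\omega)$, and we recover \cite[Thm.~1.4]{AEK} by taking $\omega$ close to $\pi/2$. For small $\omega$ we obtain unbounded solutions with $\Re a\geq1$ and $\|\Im a\|_\infty$ as small as we please. Thus, in the known stability of local boundedness under small complex perturbations of real coefficients~\cite{HK}, the size of the perturbation has to depend on $\Lambda$, even for $n=1$.

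Part~\ref{item: positive} holds in a stronger form and for matrices. Given $q\in(2,\infty)$, we call $A$ \emph{weakly $q$-elliptic} if almost everywhere
\begin{align}
\label{eq: q-elliptic}
 \Bigl(1-\frac2q\Bigr)|A\xi\cdot\xi|\leq\Re(A\xi\cdot\bar\xi),\qquad\xi\in\C^n.
\end{align}
This is the condition $\Delta_q(A)\geq0$ of Carbonaro and Dragi\v{c}evi\'c~\cite{CD}, which is closely related to the $\L^q$-dissipativity criterion of Cialdea and Maz'ya~\cite{CM}. For scalar coefficients and $q=2/(1-\cos\omega)$ it says that $|\arg a|\leq\omega$.

\begin{thm}
\label{thm: endpoint}
Let $q\in(2,\infty)$ and let $A$ satisfy \eqref{eq: elliptic} and \eqref{eq: q-elliptic}. There are $p>\frac{n+2}{n}q$ and $C$, both depending only on $n,q,\lambda,\Lambda$, such that every solution to \eqref{eq: PDE} in $Q_1$ satisfies
\begin{align*}
 \|u\|_{\L^p(Q_{1/2})}\leq C\|u\|_{\L^2(Q_1)}.
\end{align*}
\end{thm}

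The strict condition $\Delta_q(A)>0$ is known to improve integrability for elliptic equations, by Dindo\v{s} and Pipher~\cite{DP}, and for semigroups~\cite{Egert, EHRT}. The parabolic version of the iteration in \cite{DP} gives all $p<\frac{n+2}{n}q$, and we claim no novelty for that range. The iteration cannot reach the endpoint, because under \eqref{eq: q-elliptic} the dissipation of the $\L^q$-norm may vanish at points where $\nabla u\neq0$.

Our third result concerns the ellipticity ratio. For $K>1$ let $p(n,K)$ be the supremum of all $p$ such that, whenever \eqref{eq: elliptic} holds with $\lambda=1$ and $\Lambda=K$, every solution in $Q_1$ belongs to $\L^p(Q_{1/2})$.

\begin{thm}
\label{thm: ratio}
There is an absolute constant $C$ such that for all $n\geq1$ and $K>1$,
\begin{align*}
 \frac{n+2}{n}\cdot\frac{2K}{K-1}<p(n,K)\leq\frac{n+2}{n}\cdot\frac{2K}{K-1-C/\sqrt n}.
\end{align*}
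The upper bound is asserted when its denominator is positive, and it comes from scalar coefficients.
\end{thm}

Hence $p(n,K)\to 2K/(K-1)$ as $n\to\infty$, and this is the largest exponent that works in all dimensions. For fixed $n$ and large $K$, the gain over the energy exponent is comparable to $1/K$. We do not determine the exact value of $p(n,K)$ for fixed $n$ and $K$. For comparison, explicit exponents for autonomous systems are given in \cite{BE}, and Dong and Li~\cite{DL} have found the order of the gain for the gradient when $n=1$ and the coefficient is real.

We describe the proofs. The singular solutions are radial and self-similar. They rest on the idea of \cite{AEK} to prescribe a path in $\C$ for a projective variable and to read off the coefficient from a Riccati equation. The path in \cite{AEK} crosses the upper half-plane along a critical circle. We observe that the reduction works in every dimension and that a slow passage along this circle costs exactly the angle in \eqref{eq: q-elliptic}. To control the ellipticity ratio we add fast oscillations and, in low dimensions, let the solution spiral as in \cite{Mooney}. See Sections~\ref{sec: profile} and~\ref{sec: paths}.

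In Section~\ref{sec: growth} we reduce Theorem~\ref{thm: endpoint} to the statement that the mass $|u|^q \dd x$ cannot concentrate at a point. If it could, there would be a concentrating solution of least mass, and the mass of this solution would be conserved (Section~\ref{sec: minimal}). Conservation splits the complex equation into two \emph{real} ones: $|u|^q$ solves a parabolic equation backward in time and $\arg u$ solves one forward in time. Nash's theorem for the second equation then excludes concentration in the first (Section~\ref{sec: rigidity}). The scheme of a minimal element followed by a rigidity theorem is borrowed from dispersive equations~\cite{KM}. It does not give an explicit value for $p$ in Theorem~\ref{thm: endpoint}.

\section{The profile equation}
\label{sec: profile}

In this section and the next, $k$ is a complex number with $0<\Re k<1$, and
\begin{align*}
 q\coloneqq\frac{2}{1-k},\qquad m\coloneqq\frac{n}{2q},\qquad
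 f(Z)\coloneqq\frac{(Z-1)(Z+q-1)}{qZ}=\frac{1-k}{2}Z+k-\frac{1+k}{2Z}.
\end{align*}

\begin{defn}
A path $Z:[0,\infty)\to\C$ is \emph{$k$-admissible} if it is Lipschitz on bounded intervals, $Z(0)=1-q$, and $|Z(z)|/(1+z)$ is bounded above and below by positive constants. For such a path we set
\begin{align*}
 b_Z(z)\coloneqq\frac{f(Z(z))}{z}-\frac2n\,\frac{Z'(z)}{Z(z)}.
\end{align*}
\end{defn}

For $n=1$ and real $k$, the last formula is the Riccati equation of \cite[Sec.~4]{AEK} in a different variable. The coefficient will be a positive multiple of $1/b_Z$. The following proposition, proved in Section~\ref{sec: paths}, supplies the paths that we need. Bounds on $b_Z$ are understood almost everywhere.

\begin{prop}
\label{prop: paths}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item\label{item: path angle} If $\omega\in(0,\pi/2)$ and $k\in(\cos\omega,1)$, then there are a $k$-admissible path $Z$ and $c>0$ such that $c/b_Z$ is bounded, $\Re(c/b_Z)\geq1$ and $|\Im(c/b_Z)|\leq\tan\omega$.
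\item\label{item: path ratio} If $k_0\in(0,1)$, then there are $k$ with $\Re k=k_0$, a $k$-admissible path $Z$ and $c>0$ such that $\Re(c/b_Z)\geq1$ and $|c/b_Z|\leq(1+C/\sqrt n)/k_0$. Here $C$ is an absolute constant.
\end{enumerate}
\end{prop}

Paths are turned into solutions as follows.

\begin{lem}
\label{lem: solution}
Let $Z$ be $k$-admissible and let $c>0$ be such that $c/b_Z$ is bounded with real part at least $1$. Set
\begin{align*}
 a(t,x)\coloneqq \frac{c}{b_Z\bigl(|x|^2/(2nc|t|)\bigr)}\quad(t<0),\qquad a(t,x)\coloneqq1\quad(t\geq0).
\end{align*}
Then \eqref{eq: PDE} has a solution $u$ in $\R^{1+n}$ with $\|u\|_{\L^p(Q_r)}=\infty$ for all $r>0$, where $p=\frac{n+2}{n}\cdot\frac{2}{1-\Re k}$.
\end{lem}

\begin{proof}
Define
\begin{align*}
 H(z)\coloneqq\exp\biggl(-m\int_0^z\Bigl(1+\frac{q-1}{Z(s)}\Bigr)\frac{\dd s}{s}\biggr),\qquad
 F\coloneqq H\Bigl(1-\frac1Z\Bigr),\qquad G\coloneqq-\frac{H}{2Z}.
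\end{align*}
The integrand is bounded near $0$ because $Z(0)=1-q$. Hence these functions are Lipschitz on bounded intervals. Since $|Z(z)|$ is comparable to $1+z$, the product $z^mH(z)$ has a non-zero limit as $z\to\infty$, and
\begin{align}
\label{eq: FG bounds}
 |F(z)|+(1+z)|G(z)|\leq C(1+z)^{-\Re m}.
\end{align}
Using $zH'=-mH(Z+q-1)/Z$, $n=2mq$ and $F-2G=H$, we find
\begin{align*}
 F'&=-\frac HZ\Bigl(\frac{m(Z+q-1)(Z-1)}{zZ}-\frac{Z'}{Z}\Bigr)=n\,b_Z\,G,\\
 mF+zF'-nG-2zG'&=mH\Bigl(1-\frac1Z+\frac qZ\Bigr)+zH'=0.
\end{align*}

We first construct $u$ for $t<0$. By rescaling time we may assume $c=1$ for this purpose. With $z=|x|^2/(2n|t|)$ let $u(t,x)\coloneqq|t|^{-m}F(z)$. Then
\begin{align*}
 \partial_tu=|t|^{-m-1}(mF+zF'),\qquad a\nabla u=|t|^{-m-1}G\,x,\qquad
 \Div(a\nabla u)=|t|^{-m-1}(nG+2zG').
\end{align*}
Both $u$ and $a\nabla u$ are locally Lipschitz in $\R^{1+n}_-$, so \eqref{eq: PDE} holds there in the sense of distributions. From \eqref{eq: FG bounds} we get
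\begin{align*}
 |u|\leq C(|t|+|x|^2)^{-\Re m},\qquad|\nabla u|\leq C(|t|+|x|^2)^{-\Re m-1/2}.
\end{align*}
As $4\Re m=n(1-\Re k)<n$, both functions belong to $\L^2(Q_r)$ for all $r$. On the other hand, $F(0)=q/(q-1)\neq0$. Thus $|u|$ is at least a constant multiple of $|t|^{-\Re m}$ on a set $\{|x|^2\leq \eps|t|\}$. Since $p\Re m=(n+2)/2$, it follows that $u\notin\L^p(Q_r)$.

By dominated convergence, $u(t,\cdot)$ tends in $\L^2_\loc(\R^n)$ to a non-zero multiple $u_0$ of $|x|^{-2m}$ as $t\nearrow0$. For $t>0$ let $u(t,\cdot)\coloneqq\e^{t\Delta}u_0$. Given $R>0$, the function $u_0$ is the sum of an $\L^2$-function and a bounded function that vanishes on $B_{2R}$. The first gives an energy solution to the heat equation, and the second gives a solution that is smooth up to $t=0$ on $B_R$. Hence $u,\nabla u\in\L^2_\loc(\R^{1+n})$, the traces at $t=0$ from both sides agree, and $u$ is a solution in $\R^{1+n}$.
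\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: angle}]
Part~\ref{item: positive} follows from Theorem~\ref{thm: endpoint}, proved below, with $q=2/(1-\cos\omega)$. For \ref{item: negative}, write $p=\frac{n+2}{n}\cdot\frac{2}{1-k}$. Then $k\in(\cos\omega,1)$, and we apply Lemma~\ref{lem: solution} to the path from Proposition~\ref{prop: paths}~\ref{item: path angle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ratio}]
If $\lambda=1$ and $\Lambda=K$, then \eqref{eq: q-elliptic} holds with $1-2/q=1/K$, that is, with $q=2K/(K-1)$. Theorem~\ref{thm: endpoint} gives the lower bound. For the upper bound use Proposition~\ref{prop: paths}~\ref{item: path ratio} with $k_0=(1+C/\sqrt n)/K$ and then Lemma~\ref{lem: solution}.
\end{proof}

\section{Proof of Proposition~\ref{prop: paths}: the choice of the path}
\label{sec: paths}

We first show that only the convex hull of the permitted values of $b_Z$ matters. This is the familiar fact that a finely layered medium behaves like the harmonic mean of its layers.

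\begin{lem}
\label{lem: layers}
Let $Z$ be $k$-admissible and suppose that $b_Z$ takes values in the convex hull of a finite set $V\subset\C$. For every $\eps>0$ there is a $k$-admissible path $\tilde Z$ with $\dist(b_{\tilde Z},V)\leq\eps$.
\end{lem}

\begin{proof}
Let $\delta\in(0,1)$. Divide $(0,\infty)$ into intervals $[z_j,z_{j+1})$, $j\in\mathbb Z$, of length at most $\delta\min(z_j,1)$. On each of them choose a $V$-valued step function $v$ with the same mean as $b_Z$. Then $g(z)\coloneqq\frac n2\int_0^z(b_Z-v)$ is Lipschitz and vanishes at all $z_j$, so that $|g(z)|\leq C\delta\min(z,1)$. The path $\tilde Z\coloneqq Z\e^g$ is $k$-admissible and
\begin{align*}
 |b_{\tilde Z}-v|=\frac{|f(Z\e^g)-f(Z)|}{z}\leq C\,\frac{1+z}{z}\,|g|\leq C\delta,
\end{align*}
with constants independent of $\delta$.
\end{proof}

Our first path is a variant of the one in \cite[Sec.~4]{AEK}. It follows the real axis, except for a passage through the upper half-plane near the circle of radius $\sqrt{q-1}$. We parametrize it so that $\Re f$ is linear.

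\begin{lem}
\label{lem: real path}
Let $k\in(0,1)$ and $\eps\in(0,1/2]$. There is a $k$-admissible path $Z_*$ with the following properties:
\begin{enumerate}[(i)]
\item\label{item: R1} $\Re f(Z_*(z))=kz$ and $0\leq\Im f(Z_*(z))\leq(\sqrt{1-k^2}+4\eps)z$,
\item\label{item: R2} $|\Re(Z_*'/Z_*)|\leq2k/\eps$ and $|\Im(Z_*'/Z_*)|\leq2/\eps$,
\item\label{item: R3} $Z_*$ is real outside of $[1/2,2]$, with $Z_*'/Z_*\leq0$ for $z<1/2$ and $0\leq Z_*'/Z_*\leq1/(z-1)$ for $z>2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be continuous, equal to $\pi$ on $[0,1-\eps]$, equal to $0$ on $[1+\eps,\infty)$, and affine in between. Set $h(z)\coloneqq(z-1)/\cos\theta(z)$. For $|z-1|\geq\eps$ we have $h=|z-1|$. For $|z-1|\leq\eps$ we have
\begin{align*}
 h=\frac{2\eps}{\pi}\cdot\frac{y}{\sin y}\in\Bigl[\frac\eps2,\eps\Bigr],\qquad y\coloneqq\frac{\pi(z-1)}{2\eps}.
\end{align*}
Moreover, $|h'|\leq1$, because $0\leq\sin y-y\cos y\leq\sin^2y$ on $[0,\pi/2]$. Define $\eta>0$ and $Z_*$ by
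\begin{align*}
 \sqrt{1-k^2}\,\sinh\eta=kh,\qquad Z_*\coloneqq\sqrt{q-1}\,\e^{\eta+\ii\theta}.
\end{align*}
Since $h(0)=1$, we have $\e^{2\eta(0)}=(1+k)/(1-k)=q-1$ and so $Z_*(0)=1-q$. Also $\e^\eta$ is comparable to $1+z$. Thus $Z_*$ is $k$-admissible.

From $2\sqrt{q-1}/q=\sqrt{1-k^2}$ we obtain
\begin{align*}
 f(Z_*)=k+\sqrt{1-k^2}\,\sinh(\eta+\ii\theta)=kz+\ii\sqrt{1-k^2+k^2h^2}\,\sin\theta.
\end{align*}
The imaginary part vanishes for $|z-1|\geq\eps$. Elsewhere it is at most $\sqrt{1-k^2}+\eps$, while $1/z\leq1+2\eps$. This gives \ref{item: R1}. Finally, $Z_*'/Z_*=\eta'+\ii\theta'$, where
\begin{align*}
 \eta'=\frac{kh'}{\sqrt{1-k^2+k^2h^2}},\qquad|\theta'|\leq\frac{\pi}{2\eps}.
\end{align*}
The square root is at least $\min(1,h)\geq\eps/2$, which gives \ref{item: R2}. It is also at least $kh$, which gives \ref{item: R3}.
\end{proof}

In low dimensions we control the ellipticity ratio by a second path, for which $k$ is not real.

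\begin{lem}
\label{lem: spiral path}
Let $k_0\in(0,1)$ and $k=k_0+3\ii$. There is a $k$-admissible path $Z$ with $\Re b_Z\geq k_0/22$ and $|b_Z|\leq C_1$, where $C_1\geq1$ is an absolute constant.
\end{lem}

\begin{proof}
Let $T\coloneqq2k_0/(10+k_0^2)$, so that $2k_0/11\leq T\leq1/5$. For $Z=\e^{\eta+\ii\theta}$ we compute
\begin{align*}
 \Re f(Z)=k_0+\Re\bigl(P(\eta)\e^{\ii\theta}\bigr),\qquad P(\eta)\coloneqq(1-3\ii)\sinh\eta-k_0\cosh\eta,
\end{align*}
and
\begin{align}
\label{eq: P}
 k_0^2-|P(\eta)|^2=2k_0\sinh\eta\cosh\eta\,\Bigl(1-\frac{\tanh\eta}{T}\Bigr).
\end{align}
Since $|1-q|^2=|1+k|^2/|1-k|^2=(1+T)/(1-T)$, we can write $1-q=\e^{\eta_0+\ii\theta_0}$ with $\tanh\eta_0=T$ and $|\theta_0|\leq\pi$.

\emph{Step 1: $0\leq z\leq1$.} Let $\tanh\eta=T(1-z/2)$ and let $\theta$ be affine with $\theta(0)=\theta_0$ and $\theta(1)=\pi/2$. By \eqref{eq: P},
\begin{align*}
 \Re f(Z)\geq k_0-|P(\eta)|\geq\frac{k_0^2-|P(\eta)|^2}{2k_0}\geq\frac z2\tanh\eta\geq\frac{Tz}{4}.
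\end{align*}
As $\eta'\leq0$, we get $\Re b_Z\geq T/4\geq k_0/22$. Moreover, $1\leq|Z|\leq2$, the derivative $Z'$ is bounded by an absolute constant, and $f(Z(0))=0$. Hence $b_Z$ is bounded by an absolute constant.

\emph{Step 2: $z\geq1$.} Let $\theta=\pi/2$ and $\sinh\eta=sz$, where $s\coloneqq\sinh\eta(1)\in[T/2,T]$. Then $\Re f(Z)=k_0+3sz$ and $0\leq\eta'\leq s$, so that
\begin{align*}
 \Re b_Z\geq3s-\frac{2s}{n}\geq s\geq\frac{k_0}{22}.
\end{align*}
Finally, $\max(1,2sz)\leq|Z|\leq1+2sz$. This shows that $Z$ is $k$-admissible and gives an absolute bound for $b_Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: paths}]
\ref{item: path angle} Fix $\omega'\in(\arccos k,\omega)$ and let $\Sigma$ be the open sector $\{|\arg\zeta|<\omega'\}$. Take $Z_*$ from Lemma~\ref{lem: real path} with $\eps$ so small that $\sqrt{1-k^2}+4\eps<k\tan\omega'$. Then $f(Z_*(\tau))/\tau$ stays in a compact subset of $\Sigma$.

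We slow down the middle part of this path. Given $\vartheta\in(0,1)$, let $\tau(z)=z$ for $z\leq1/2$, let $\tau(z)=\frac12(2z)^\vartheta$ from there up to the point $z_1$ where $\tau(z_1)=1+4/k$, and let $\tau(z)=\tau(z_1)z/z_1$ for $z\geq z_1$. The quotient $\tau(z)/z$ is bounded above and below by positive constants. Thus $Z\coloneqq Z_*\circ\tau$ is $k$-admissible, and
\begin{align*}
 b_Z=\frac\tau z\biggl[\frac{f(Z_*(\tau))}{\tau}-\frac2n\cdot\frac{z\tau'}{\tau}\cdot\frac{Z_*'(\tau)}{Z_*(\tau)}\biggr].
\end{align*}
Outside of $[1/2,z_1]$ we have $z\tau'/\tau=1$, and by Lemma~\ref{lem: real path} the bracket is real, bounded and at least $k/2$. Inside we have $z\tau'/\tau=\vartheta$, and the second term in the bracket has modulus at most $8\vartheta/\eps$. For small $\vartheta$, the values of $b_Z$ therefore lie in a compact subset of $\Sigma$.

Pick $\zeta$ with $\arg\zeta=\omega'$, $\Re\zeta>1$ and $\Im\zeta<\tan\omega$. If first $c$ and then $L>1$ are taken large, the triangle with vertices $c/\zeta$, $c/\bar\zeta$, $c/L$ contains this compact set. By Lemma~\ref{lem: layers} there is a path $\tilde Z$ for which $c/b_{\tilde Z}$ is uniformly as close to $\{\zeta,\bar\zeta,L\}$ as we wish. These three points have real part greater than $1$ and imaginary part less than $\tan \omega$ in modulus, so we are done.

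\ref{item: path ratio} It suffices to find a path such that $b=b_Z$ satisfies
\begin{align}
\label{eq: ratio goal}
 \frac{(\sup|b|)^2}{\inf|b|\cdot\inf\Re b}\leq\frac{1+C/\sqrt n}{k_0}, \qquad \inf \Re b >0,
\end{align}
since we can then take $c=(\sup|b|)^2/\inf\Re b$.

Let $n\geq400$. We use Lemma~\ref{lem: real path} with $k=k_0$ and $\eps=n^{-1/2}$. The values of $b_{Z_*}$ lie in the rectangle
\begin{align*}
 |\Re b-k|\leq4k\eps,\qquad|\Im b|\leq\sqrt{1-k^2}+8\eps,
\end{align*}
whose vertices have modulus between $1-4\eps$ and $1+12\eps$. Lemma~\ref{lem: layers}, with error $k\eps$, gives a path with $\Re b\geq k(1-5\eps)$ and $1-5\eps\leq|b|\leq1+13\eps$. This implies \eqref{eq: ratio goal}.

Let $n<400$. For the path in Lemma~\ref{lem: spiral path}, the values of $b_Z$ lie in the rectangle $k_0/22\leq\Re b\leq C_1$, $|\Im b|\leq C_1$. Lemma~\ref{lem: layers}, with error $k_0/44$, gives a path with $\Re b\geq k_0/44$ and $C_1/2\leq|b|\leq2C_1$. The quotient in \eqref{eq: ratio goal} is then at most $352\,C_1/k_0$, which suffices as $n$ is bounded.
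\end{proof}

\section{The growth estimate}
\label{sec: growth}

From now on $q\in(2,\infty)$ and $\delta>0$ are fixed and $k=1-2/q$. Constants may depend on $n,q,\delta$. Since we are going to take weak limits, we keep track of the flux $\sigma=A\nabla u$ instead of the coefficients.

\begin{defn}
Let $\Omega$ be a cylinder or $\R^{1+n}_-$. The class $\cS(\Omega)$ consists of all pairs $u:\Omega\to\C$, $\sigma:\Omega\to\C^n$ such that $u,\nabla u,\sigma$ are square integrable on each cylinder in $\Omega$, $\partial_tu=\Div\sigma$, and the function $E\coloneqq\Re(\sigma\cdot\nabla\bar u)$ satisfies almost everywhere
\begin{align}
\label{eq: class}
 \delta\bigl(|\nabla u|^2+|\sigma|^2\bigr)\leq E,\qquad k|\sigma\cdot\nabla u|\leq E.
\end{align}
\end{defn}

In the situation of Theorem~\ref{thm: endpoint} we have $(u,A\nabla u)\in\cS(Q_1)$ with $\delta=\lambda/(1+\Lambda^2)$. The conditions are invariant under translations, parabolic dilations and multiplication by constants. We measure concentration at the origin by
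\begin{align*}
 \Theta_u(r)\coloneqq r^{n/q}\biggl(\fint_{Q_r}|u|^2\biggr)^{1/2}.
\end{align*}
The heart of Theorem~\ref{thm: endpoint} is the next proposition, which is proved in Sections~\ref{sec: minimal} and~\ref{sec: rigidity}.

\begin{prop}
\label{prop: growth}
There is $\theta\in(0,1)$, depending only on $n,q,\delta$, such that $\Theta_u(\theta r)\leq\frac12\Theta_u(r)$ for all $r>0$ and all $(u,\sigma)\in\cS(Q_r)$.
\end{prop}

We begin with the chain rule. Suppose that $u,\nabla u,\sigma\in\L^2_\loc$ and $\partial_tu=\Div\sigma$. Then $u$ is continuous in time with values in $\L^2_\loc$. If $\Phi$ is a $\Cont^2$-function on $\C=\R^2$ with bounded second derivatives, then mollification gives
\begin{align}
\label{eq: chain}
 \partial_t\Phi(u)=\Div\bigl(D\Phi(u)\sigma\bigr)-\sum_{j=1}^nD^2\Phi(u)[\sigma_j,\partial_ju].
\end{align}
This identity can be integrated between any two times against Lipschitz functions with compact support in $x$.

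We mostly use radial $\Phi$. Let $\gamma$ be bounded and continuous on $[0,\infty)$ and $\Cont^1$ on $(0,\infty)$, with $\rho\gamma'(\rho)$ bounded and tending to $0$ as $\rho\to0$. For $\varphi(\rho)\coloneqq\int_0^\rho\gamma(\tau)\tau\dd\tau$ we obtain
\begin{align}
\label{eq: radial}
 \partial_t\varphi(|u|)=\Div\bigl(\gamma(|u|)\Re(\bar u\sigma)\bigr)-D_\gamma,\qquad
 D_\gamma\coloneqq\gamma(|u|)E+|u|\gamma'(|u|)\Erad.
\end{align}
Here $\Erad\coloneqq0$ where $u=0$, and elsewhere
\begin{align*}
 \Erad\coloneqq\frac{\Re(\bar u\sigma)\cdot\Re(\bar u\nabla u)}{|u|^2}
 =\frac12\Bigl(E+\Re\Bigl(\frac{\bar u^2}{|u|^2}\,\sigma\cdot\nabla u\Bigr)\Bigr).
\end{align*}
By \eqref{eq: class} we have $\Erad\geq\frac12(1-1/k)E=-E/(q-2)$. For $s\in[2,q]$ and $L>0$ let
\begin{align*}
 \gamma_L(\rho)\coloneqq\Bigl(\frac{\rho}{1+\rho/L}\Bigr)^{s-2},
\end{align*}
and let $\varphi_L$ be the corresponding function $\varphi$. As $L\to\infty$, these increase to $\rho^{s-2}$ and $\rho^s/s$. From $0\leq\rho\gamma_L'\leq(s-2)\gamma_L$ we get
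\begin{align}
\label{eq: dissipation}
 D_{\gamma_L}\geq\frac{q-s}{q-2}\,\gamma_L(|u|)E\geq0.
\end{align}
The following lemma collects what a finite Moser iteration in the manner of \cite{DP} provides.

\begin{lem}
\label{lem: Moser}
Let $(u,\sigma)\in\cS(Q_{2r})$, $N\coloneqq(\fint_{Q_{2r}}|u|^2)^{1/2}$ and $s\in[2,q)$. Then
\begin{align}
 \iint_{Q_r}|u|^{s-2}E&\leq C_sr^nN^s,\label{eq: M1}\\
 \iint_{Q_r}|u|^{q-1}|\sigma|&\leq Cr^{n+1}N^q,\label{eq: M2}\\
 \sup_{-r^2<t<0}\int_{B_r}|u(t)|^q&\leq Cr^nN^q.\label{eq: M3}
\end{align}
\end{lem}

\begin{proof}
We may assume $r=N=1$. Let $\chi\geq0$ be a smooth cut-off that vanishes near the parabolic boundary of $Q_2$. Testing \eqref{eq: radial} with $\chi^2$ gives for $t<0$ that
\begin{align}
\label{eq: Cacc}
\begin{split}
 &\int\chi^2\varphi_L(|u(t)|)+\int_{-4}^t\!\int\chi^2D_{\gamma_L}\\
 &\qquad\leq2\int_{-4}^t\!\int\chi|\partial_t\chi|\,\varphi_L(|u|)+\chi|\nabla\chi|\,\gamma_L(|u|)|u||\sigma|.
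\end{split}
\end{align}
For $s<q$, we absorb $\sigma$ by means of \eqref{eq: class}, \eqref{eq: dissipation} and Young's inequality, and let $L\to\infty$. This yields
\begin{align*}
 \sup_t\int\chi^2|u(t)|^s+\iint\chi^2|u|^{s-2}E\leq C_{s,\chi}\iint_{\supp\chi}|u|^s.
\end{align*}
If the right-hand side is finite, then the parabolic Sobolev inequality bounds $\chi|u|^{s/2}$ in $\L^{2(n+2)/n}$. Starting from the exponent $2$, finitely many such steps on shrinking cylinders show for each $s\in[2,q)$ that
\begin{align*}
 \iint_{Q_{3/2}}|u|^{s-2}E+|u|^{s(n+2)/n}\leq C_s.
\end{align*}
This contains \eqref{eq: M1}. Now fix $s<q$ with $2q-s\leq s(n+2)/n$. Since $|u|^{q-1}|\sigma|\leq|u|^{s-2}|\sigma|^2+|u|^{2q-s}$, the integrals of $|u|^{q-1}|\sigma|$ and $|u|^q$ over $Q_{3/2}$ are bounded. This proves \eqref{eq: M2}. It also bounds the right-hand side of \eqref{eq: Cacc} for the exponent $q$, uniformly in $L$, if $\chi$ vanishes outside of $Q_{3/2}$. As $D_{\gamma_L}\geq0$, we obtain \eqref{eq: M3}.
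\end{proof}

H\"older's inequality gives
\begin{align}
\label{eq: Holder}
 \Theta_u(\rho)^q\leq\frac{1}{|B_1|}\sup_{-\rho^2<t<0}\int_{B_\rho}|u(t)|^q.
\end{align}
Consequently, there is a constant $C_0$ such that all $(u,\sigma)\in\cS(Q_r)$ satisfy
\begin{align}
\label{eq: monotone}
 \Theta_u(\rho)\leq C_0\Theta_u(r),\qquad0<\rho\leq r.
\end{align}
Indeed, this follows from \eqref{eq: M3} if $\rho\leq r/2$ and is obvious otherwise.

\begin{proof}[Proof of Theorem~\ref{thm: endpoint}]
Assume $\|u\|_{\L^2(Q_1)}=1$. Let $(t_0,x_0)\in\overline{Q_{1/2}}$ and $\rho\leq1/4$. We iterate Proposition~\ref{prop: growth}, starting from $Q_{1/2}(t_0,x_0)$, and use \eqref{eq: monotone} for the intermediate radii. This gives an exponent $\kappa\in(0,n/q)$, depending only on $n,q,\delta$, such that
\begin{align*}
 \biggl(\fint_{Q_{2\rho}(t_0,x_0)}|u|^2\biggr)^{1/2}\leq C\rho^{-\kappa}.
\end{align*}
Let $h\coloneqq C'\rho^{-\kappa}$ with a large constant $C'$. By \eqref{eq: M3} and Chebyshev's inequality, for each $t\in(t_0-\rho^2,t_0)$ we have $|u(t)|\leq h$ on at least half of $B_\rho(x_0)$. For $s\in[2,q)$, Poincar\'e's inequality thus applies to $(|u|^{s/2}-h^{s/2})_+$ on almost every time slice, and we find
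\begin{align*}
 h^s\,\bigl|\{|u|>2h\}\cap Q_\rho(t_0,x_0)\bigr|\leq C\rho^2\iint_{Q_\rho(t_0,x_0)}|u|^{s-2}E.
\end{align*}
We cover $Q_{1/2}$ by such cylinders with bounded overlap. They are contained in $Q_{3/4}$, and the integral of $|u|^{s-2}E$ over $Q_{3/4}$ is bounded by \eqref{eq: M1} and a finite covering. Since $\rho=(C'/h)^{1/\kappa}$, we arrive at
\begin{align*}
 \bigl|\{|u|>2h\}\cap Q_{1/2}\bigr|\leq C_sh^{-s-2/\kappa},\qquad h\geq4^\kappa C'.
\end{align*}
As $s<q$ is arbitrary, this bounds $u$ in $\L^p(Q_{1/2})$ for every $p<q+2/\kappa$. It remains to note that $q+2/\kappa>q(n+2)/n$.
\end{proof}

\section{Proof of Proposition~\ref{prop: growth}: a solution of least mass}
\label{sec: minimal}

The class $\cS$ is closed under weak limits. The proof is the usual compensated compactness argument.

\begin{lem}
\label{lem: compact}
Let $(u_j,\sigma_j)\in\cS(Q_{R_j})$ with $R_j\to\infty$, and suppose that $\limsup_j\|u_j\|_{\L^2(Q_R)}<\infty$ for every $R$. Then there is $(u,\sigma)\in\cS(\R^{1+n}_-)$ such that, along a subsequence, $u_j\to u$ almost everywhere and in $\L^2(Q_R)$ for every $R$.
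\end{lem}

\begin{proof}
By \eqref{eq: M1} with $s=2$, the functions $\nabla u_j$ and $\sigma_j$ are bounded in $\L^2(Q_R)$ for large $j$. The Aubin--Lions lemma and a diagonal argument give a subsequence such that $u_j\to u$ as claimed, while $\nabla u_j\rightharpoonup\nabla u$ and $\sigma_j\rightharpoonup\sigma$ in each $\L^2(Q_R)$. Clearly $\partial_tu=\Div\sigma$. By \eqref{eq: chain}, the identities
\begin{align*}
 E=\Div\Re(\bar u\sigma)-\tfrac12\partial_t|u|^2,\qquad\sigma\cdot\nabla u=\Div(u\sigma)-\tfrac12\partial_t(u^2)
\end{align*}
hold for the limit and for each $(u_j,\sigma_j)$. Their right-hand sides pass to the limit. Hence $E_j\to E$ and $\sigma_j\cdot\nabla u_j\to\sigma\cdot\nabla u$ in the sense of distributions. The first inequality in \eqref{eq: class} now follows from weak lower semicontinuity. The second is equivalent to the linear inequalities $k\Re(\zeta\,\sigma\cdot\nabla u)\leq E$ for $\zeta$ in a countable dense subset of the unit circle, and these are preserved as well.
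\end{proof}

\begin{defn}
For $(u,\sigma)\in\cS(\R^{1+n}_-)$ let
\begin{align*}
 M_u(t)\coloneqq\int_{\R^n}|u(t)|^q,\qquad M_u^*\coloneqq\sup_{t<0}M_u(t).
\end{align*}
We call the pair \emph{concentrating} if $M_u^*<\infty$ and $\Theta_u(r)\geq1$ for all $r>0$.
\end{defn}

By Fatou's lemma and continuity in $\L^2_\loc$, the mass $M_u$ is lower semicontinuous. Hence $M_u^*$ is also its essential supremum.

\begin{lem}
\label{lem: mass}
Let $(u,\sigma)\in\cS(\R^{1+n}_-)$ with $M_u^*<\infty$. Then $M_u$ is non-increasing. If it is constant, then $E+(q-2)\Erad=0$ almost everywhere.
\end{lem}

\begin{proof}
Cover $(-r^2,0)\times\R^n$ by cylinders $Q_r(0,x_i)$ whose doubles have bounded overlap. Summing \eqref{eq: M2} and using H\"older's inequality, we see that the integral of $|u|^{q-1}|\sigma|$ over this strip is at most $CrM_u^*$. We may therefore test \eqref{eq: radial}, for $\gamma_L$ with $s=q$, against cut-offs $\chi(x/R)$ and let $R\to\infty$. For $t_1<t_2<0$ this gives
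\begin{align*}
 \int\varphi_L(|u(t_1)|)-\int\varphi_L(|u(t_2)|)=\int_{t_1}^{t_2}\!\int D_{\gamma_L}\geq0.
\end{align*}
As $L\to\infty$, Fatou's lemma yields
\begin{align*}
 M_u(t_1)-M_u(t_2)\geq q\int_{t_1}^{t_2}\!\int|u|^{q-2}\bigl(E+(q-2)\Erad\bigr),
\end{align*}
with a non-negative integrand. Both claims follow, since $\nabla u$ and hence $E$ vanish almost everywhere on $\{u=0\}$.
\end{proof}

\begin{lem}
\label{lem: minimal}
If Proposition~\ref{prop: growth} is false, then there is a concentrating pair with constant mass.
\end{lem}

\begin{proof}
\emph{Step 1: A concentrating pair exists.} For $j\geq2$, the failure of the proposition for $\theta=j^{-2}$ gives, after scaling, a pair $(u_j,\sigma_j)\in\cS(Q_j)$ with $\Theta_{u_j}(j)=2C_0$ and $\Theta_{u_j}(1/j)>C_0$. By \eqref{eq: monotone} and \eqref{eq: M3},
\begin{align*}
 1\leq\Theta_{u_j}(r)\leq2C_0^2\quad(1/j\leq r\leq j),\qquad\sup_{-j^2/4<t<0}\int_{B_{j/2}}|u_j(t)|^q\leq C.
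\end{align*}
The limit from Lemma~\ref{lem: compact} is concentrating, by strong convergence and Fatou's lemma.

\emph{Step 2: Minimization.} Take a sequence of concentrating pairs along which $M^*$ tends to its infimum over all such pairs. By \eqref{eq: Holder}, Lemma~\ref{lem: compact} applies. As in Step~1, the limit $(u,\sigma)$ is concentrating, and by Fatou's lemma it attains the infimum.

\emph{Step 3: The minimizer has constant mass.} The pairs
\begin{align*}
 u_j(t,x)\coloneqq j^{-n/q}u(t/j^2,x/j),\qquad\sigma_j(t,x)\coloneqq j^{-n/q-1}\sigma(t/j^2,x/j)
\end{align*}
satisfy $\Theta_{u_j}(r)=\Theta_u(r/j)$ and $M_{u_j}(t)=M_u(t/j^2)$. Lemma~\ref{lem: compact} yields a concentrating limit $(\tilde u,\tilde\sigma)$ with $M^*_{\tilde u}\leq\lim_{t\nearrow0}M_u(t)$. By Lemma~\ref{lem: mass}, the right-hand side is $\inf_tM_u(t)$. Minimality gives $M_u^*\leq M^*_{\tilde u}\leq\inf_tM_u(t)$.
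\end{proof}

\section{Proof of Proposition~\ref{prop: growth}: rigidity}
\label{sec: rigidity}

We use two classical results for the equation $\partial_tv=\Div(\mathsf B\nabla v)$ with a \emph{real}, symmetric, elliptic matrix $\mathsf B$. Their constants depend only on dimension and ellipticity.
\begin{enumerate}
\item[(N)] (Nash~\cite{Nash}, Moser~\cite{Moser}.) There is $\mu>0$ such that solutions in $Q_r$ are $\mu$-H\"older continuous on $Q_{r/2}$ in the parabolic metric. Together with Caccioppoli's inequality, the H\"older estimate gives
\begin{align*}
 \iint_{Q_\rho}|\nabla v|^2\leq C\Bigl(\frac\rho r\Bigr)^{n+2\mu}r^{-2}\iint_{Q_r}|v|^2,\qquad\rho\leq r/4.
\end{align*}
\item[(A)] (Aronson~\cite{Aronson}.) The energy solution with data $g\in\L^2(\R^n)$ at time $s$ is given by $\int\Gamma(t,x;s,y)g(y)\dd y$, where $\int\Gamma(t,x;s,y)\dd x=1$ and
\begin{align*}
 C^{-1}\e^{-\frac{C|x-y|^2}{|t-s|}}\leq|t-s|^{n/2}\,\Gamma(t,x;s,y)\leq C\e^{-\frac{|x-y|^2}{C|t-s|}}.
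\end{align*}
\end{enumerate}

\begin{lem}
\label{lem: rigidity}
No concentrating pair has constant mass.
\end{lem}

\begin{proof}
Suppose that $(u,\sigma)$ is such a pair. In this proof constants may depend on it.

\emph{Step 1: Two real matrices.} Where $u\neq0$, define real vectors $\alpha,\beta,X,Y$ and a number $W$ by
\begin{align*}
 \frac{\nabla u}{u}=\alpha+\ii\beta,\qquad\frac\sigma u=X+\ii Y,\qquad W\coloneqq\frac{E}{|u|^2}=X\cdot\alpha+Y\cdot\beta.
\end{align*}
Where $u=0$, let all of them be zero. We have $\Erad=|u|^2X\cdot\alpha$. Thus Lemma~\ref{lem: mass} and \eqref{eq: class} give
\begin{align}
\label{eq: signs}
 -X\cdot\alpha=\frac{W}{q-2},\quad Y\cdot\beta=\frac{q-1}{q-2}W,\quad
 \delta\bigl(|\alpha|^2+|\beta|^2+|X|^2+|Y|^2\bigr)\leq W.
\end{align}
In particular, each of the four vectors has length comparable to $W^{1/2}$. Where $u \neq 0$, the real part of $\sigma\cdot\nabla u/u^2$ is $X\cdot\alpha-Y\cdot\beta=-W/k$, whereas its modulus is at most $W/k$ by \eqref{eq: class}. Its imaginary part must therefore vanish:
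\begin{align}
\label{eq: real}
 \frac{\sigma\cdot\nabla u}{u^2}=-\frac Wk.
\end{align}

If $\xi,\zeta\in\R^n$ satisfy $\xi\cdot\zeta\geq c(|\xi|^2+|\zeta|^2)>0$, then the symmetric matrix
\begin{align*}
 I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\zeta\otimes\zeta}{\xi\cdot\zeta}
\end{align*}
is positive definite and maps $\xi$ to $\zeta$. By homogeneity and compactness, its ellipticity constants depend only on $c$ and $n$. We apply this to $(\alpha,-X)$ and $(\beta,Y)$ where $W>0$, and take the identity matrix where $W=0$. This produces measurable, real, symmetric, elliptic matrices $\mathsf B_1,\mathsf B_2$ with
\begin{align*}
 X=-\mathsf B_1\alpha,\qquad Y=\mathsf B_2\beta.
\end{align*}

\emph{Step 2: The modulus solves a backward equation.} Let $w\coloneqq|u|^q$ and $w_L\coloneqq w/(1+w/L)$. Then $w_L=\varphi(|u|)$ for $\gamma(\rho)=q\rho^{q-2}(1+\rho^q/L)^{-2}$. Since $\rho\gamma'\leq(q-2)\gamma$ and $\Erad=-E/(q-2)$, we have $D_\gamma\geq0$. Moreover, $\nabla w_L=\gamma(|u|)|u|^2\alpha$, and the flux in \eqref{eq: radial} is $\gamma(|u|)|u|^2X=-\mathsf B_1\nabla w_L$. Hence
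\begin{align*}
 -\partial_tw_L-\Div(\mathsf B_1\nabla w_L)\geq0.
\end{align*}
Let $\Gamma(t,x;s,y)$, $t<s<0$, be the kernel from (A) for this time-reversed operator. Fix $s$ and let $v\geq0$ be the energy solution for $t<s$ with data $w_L(s)\in\L^1\cap\L^\infty$. Then $v-w_L$ is a subsolution that vanishes at time $s$, and $(v-w_L)_+\leq v$. Caccioppoli's inequality for subsolutions gives
\begin{align*}
 \int_{B_R}(v-w_L)_+^2(t)\leq\frac{C}{R^2}\int_t^s\!\int_{\R^n}v^2.
\end{align*}
Letting $R\to\infty$ shows $v\leq w_L$. Letting also $L\to\infty$, we obtain
\begin{align*}
 w(t,x)\geq\int\Gamma(t,x;s,y)\,w(s,y)\dd y
\end{align*}
for all $t<s<0$ and almost every $x$. The two sides have integrals $M_u(t)$ and $M_u(s)$, which agree. So equality holds.

The upper bound in (A) now shows that $w(t)\in\L^1\cap\L^\infty$ for every $t$. Thus $w$ is an energy solution to the backward equation below any negative time, and by (N) it has a continuous version. We claim that
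\begin{align}
\label{eq: Gauss}
 C^{-1}|t|^{-n/2}\e^{-C|x|^2/|t|}\leq w(t,x)\leq C|t|^{-n/2},\qquad (t,x) \in \R^{1+n}_-.
\end{align}
For the upper bound let $s\nearrow0$ in the representation of $w$. For the lower bound, $\Theta_u(r)\geq1$ and \eqref{eq: Holder} provide times $s_r\in(-r^2,0)$ with $\int_{B_r}w(s_r)\geq|B_1|/2$. We take $s=s_r$, use the lower bound in (A), and let $r\to0$.

\emph{Step 3: The argument solves a forward equation.} On compact subsets of $\R^{1+n}_-$, the function $w$ is bounded above and away from zero. There, $\nabla w=qw\alpha$ and \eqref{eq: signs} give $|\nabla u|+|\sigma|\leq C|\nabla w|$. Let $Q$ be a cylinder of small radius $\rho$ in such a set. The parabolic Poincar\'e inequality for $\partial_tu=\Div\sigma$, followed by (N) for $w$, yields
\begin{align*}
 \fint_Q\Bigl|u-\fint_Qu\Bigr|^2\leq C\rho^{-n}\iint_Q|\nabla u|^2+|\sigma|^2\leq C\rho^{2\mu}.
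\end{align*}
By Campanato's criterion, $u$ is continuous in $\R^{1+n}_-$. It has no zeros, so $u=\e^{\ell+\ii\phi}$ with continuous real functions $\ell,\phi$. Their gradients are $\alpha$ and $\beta$. Near any point we can apply \eqref{eq: chain} to a smooth compactly supported function that agrees with a branch of the logarithm near the value of $u$. This gives $\partial_t(\ell+\ii\phi)=\Div(\sigma/u)+\sigma\cdot\nabla u/u^2$. In view of \eqref{eq: real},
\begin{align}
\label{eq: split}
 \partial_t\ell=\Div X-\frac Wk,\qquad\partial_t\phi=\Div Y=\Div(\mathsf B_2\nabla\phi).
\end{align}

\emph{Step 4: The argument has finite energy up to $t=0$.} By \eqref{eq: Gauss} we have $|\ell|\leq C/|t|$ on $[-1,0)\times B_4$. We test the first equation in \eqref{eq: split} with the square of a cut-off in $x$ and absorb $X$ using \eqref{eq: signs}. The result is
\begin{align*}
 \int_{-1}^t\!\int_{B_3}W\leq\frac{C}{|t|},\qquad-1<t<0.
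\end{align*}
Fix a smooth $\chi_0\geq0$ with support in $B_1$ and integral $1$. The second equation shows that
\begin{align*}
 \Bigl|\int\chi_0\phi(t)\Bigr|\leq C+C\int_{-1}^t\!\int_{B_1}|Y|\leq C|t|^{-1/2}.
\end{align*}
Together with Poincar\'e's inequality on $B_3$, this gives
\begin{align}
\label{eq: rough}
 \int_{-1}^t\!\int_{B_3}\phi^2\leq\frac{C}{|t|},\qquad-1<t<0.
\end{align}

We improve this bound with a Gaussian weight. Let $\chi$ be a cut-off with support in $B_3$ and $\chi=1$ on $B_2$. Set $d(x)\coloneqq(|x|-1)_+$ and $\psi\coloneqq\chi\,\e^{-\eps d^2/|t|}$. Testing the second equation in \eqref{eq: split} with $\psi^2\phi$ gives
\begin{align*}
 \frac12\int(\psi\phi)^2(t)+c\int_{-1}^t\!\int\psi^2|\nabla\phi|^2
 \leq\frac12\int(\psi\phi)^2(-1)+\int_{-1}^t\!\int\phi^2\bigl(\psi\,\partial_t\psi+C|\nabla\psi|^2\bigr),
\end{align*}
with $c,C>0$ independent of $\eps$. Since $d\geq1$ on the support of $\nabla\chi$, we have
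\begin{align*}
 \psi\,\partial_t\psi=-\frac{\eps d^2}{t^2}\psi^2,\qquad
 |\nabla\psi|^2\leq\frac{8\eps^2d^2}{t^2}\psi^2+2|\nabla\chi|^2\e^{-2\eps/|t|}.
\end{align*}
For small $\eps>0$, the last integrand is thus at most $C\e^{-2\eps/|t|}\phi^2$. This function is integrable over $(-1,0)\times B_3$, as we see by applying \eqref{eq: rough} on dyadic time intervals. As $\psi=1$ on $Q_1$, we conclude that $\phi,\nabla\phi\in\L^2(Q_1)$. So $\phi$ is a solution in $Q_1$, and (N) together with \eqref{eq: signs} gives
\begin{align}
\label{eq: Morrey}
 \iint_{Q_\rho}W\leq C\iint_{Q_\rho}|\nabla\phi|^2\leq C\rho^{n+2\mu},\qquad\rho\leq1/4.
\end{align}

\emph{Step 5: Contradiction.} For $t<0$ let
\begin{align*}
 \chi_t(x)\coloneqq|t|^{-n/2}\chi_0\bigl(x/\sqrt{|t|}\bigr),\qquad g(t)\coloneqq\int\chi_t\,\ell(t).
\end{align*}
The lower bound in \eqref{eq: Gauss} shows that $g(t)\to\infty$ as $t\nearrow0$. On the other hand, $\partial_t\chi_t=\Div(x\chi_t)/(2|t|)$, so that \eqref{eq: split} and \eqref{eq: signs} imply
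\begin{align*}
 |g'(t)|=\biggl|\int\frac{\chi_t}{2|t|}\,x\cdot\alpha+\nabla\chi_t\cdot X+\frac{\chi_tW}{k}\biggr|
 \leq\frac{C}{|t|^{n/2}}\int_{B_{\sqrt{|t|}}}\Bigl(\frac{W^{1/2}}{|t|^{1/2}}+W\Bigr).
\end{align*}
By \eqref{eq: Morrey} and the Cauchy--Schwarz inequality, the integral of $|g'|$ over $(-\rho^2,-\rho^2/4)$ is at most $C(\rho^\mu+\rho^{2\mu})$. Summing over $\rho=2^{-j}$, $j \geq 2$, we find that $g$ stays bounded as $t\nearrow0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: growth}]
If the proposition were false, then Lemma~\ref{lem: minimal} would give a concentrating pair with constant mass. Lemma~\ref{lem: rigidity} rules this out.
\end{proof}

\end{document}
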